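\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\HN}{\mathbb{H}^N}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\vt}{\vartheta}
\newcommand{\wh}{\widehat{\theta}}
\newcommand{\wt}{\widetilde{\theta}}

\begin{document}

\title[Sampled non-stationary autoregression]{Sampled continuous-time Gaussian autoregression: asymptotic sufficiency for all roots and all horizons}
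\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much is lost when the path of a Gaussian continuous-time autoregression is replaced by discrete data. The order and the dimension are arbitrary, and so are the location and the multiplicity of the characteristic roots. From a sample with mesh $\Delta$, containing no derivatives, we simulate a path whose law is within Kullback--Leibler divergence $C\Delta$ of the law of the true path. The constant is uniform over bounded sets of parameters, over initial conditions, and over all horizons $T\geq 1$. Except for the scalar first-order equation, the order $\Delta$ is shown to be optimal. A regular sample is asymptotically equivalent to the continuous record if and only if $\Delta\to0$, even if the path explodes and $T$ grows arbitrarily fast. The exact likelihood of the sample and its maximizer follow their continuous-time counterparts with relative error of order $\sqrt{\Delta}$. Irregular, asynchronous, averaged and noisy observations are covered. This solves, for high-frequency data, the non-ergodic discretization problem left open by Lin and Lototsky.
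\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a standard Brownian motion in $\R^m$, and let $X$ solve the equation
\begin{equation}\label{model}
X^{(N)}(t)=\theta_0X(t)+\theta_1\dot X(t)+\dots+\theta_{N-1}X^{(N-1)}(t)+\dot W(t),\quad 0<t\leq T,
\end{equation}
with unknown $m\times m$ matrices $\theta_j$. Put $d=mN$ and $\theta=(\theta_0,\dots,\theta_{N-1})\in\R^{m\times d}$. For an $\R^m$-valued function $f$, write $\bff$ for the column $(f,\dot f,\dots,f^{(N-1)})\in\R^d$. Equation \eqref{model} stands for the system
\[
d\bX=A_\theta\bX\,dt+B\,dW,
\]
where $A_\theta$ is the block companion matrix with last block row $\theta$, and $B=(0,\dots,0,I)^\top$. The case $m=1$ is the autoregression CAR($N$). The case $N=1$ is the Ornstein--Uhlenbeck process with a general drift matrix.

When the whole path is observed, the maximum likelihood estimator (MLE) of $\theta$ is explicit, and its behavior depends on the eigenvalues of $A_\theta$. Basak and Lee \cite{BL} proved consistency under a simplicity condition on the explosive eigenvalues. Lin and Lototsky \cite{LL} found nine asymptotic regimes already for $m=1$, $N=2$, with rates ranging from $\sqrt T$ to exponential. Their paper ends with the observation that the corresponding problem for discrete data is understood only in the ergodic case.

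There are three obstacles. The derivatives of $X$ are not observed, and the sampled equation is driven by dependent noise. The error of a difference quotient is proportional to the size of the path, which can be exponential in $T$. Finally, for $m\geq2$ an explosive eigenvalue can have several eigenvectors. In discrete time least squares is then inconsistent \cite{Nie,PM,SR}, so the usual localization around a preliminary estimator cannot be relied on.

Let $\Delta$ be the mesh of the sample. For fully observed diffusions with a nonparametric drift, the sample is known to be asymptotically sufficient when $T\Delta\to0$ \cite{MN,DR,GL}. Local results at a fixed parameter need less: in ergodic models, local asymptotic normality can be preserved under $\Delta\to0$ alone; see \cite{LY,Gob} and, recently, \cite{Ning}. Outside the ergodic regime, Shimizu \cite{Shi} studied the likelihood of the scalar explosive first-order equation, Ben Alaya, Kebaier and Tran \cite{BKT} treated the scalar Cox--Ingersoll--Ross model, and Jacod \cite{Jac} constructed drift estimators for non-recurrent diffusions. For equations of higher order, \cite{BDY} and \cite{LPV} discretize the continuous-time MLE in the ergodic case. We know of no earlier result on global equivalence, or on efficient estimation, for sampled non-ergodic equations of order $N\geq2$.

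We prove that $\Delta\to0$ is all that is needed, for every $m$, $N$ and $\theta$. The result is a finite-sample inequality whose constant does not depend on $T$, and its proof does not distinguish between regimes.

Section \ref{S2} describes the observations and outlines the results, and Section \ref{S3} states the theorems. Auxiliary estimates are in Section \ref{S4}, the proofs are in Section \ref{S5}, and Section \ref{S6} lists what remains open.

We write $|\cdot|$ for the Euclidean norm of a vector, a matrix, or the array of coefficients of a differential operator, and $\langle\cdot,\cdot\rangle$ for the corresponding inner product. The norm of $L^2(0,T)$ is $\|\cdot\|$, and $\HN$ is the Sobolev space of order $N$ of $\R^m$-valued functions on $[0,T]$. The symbol $\KL$ denotes the Kullback--Leibler divergence, and $\Sigma^+$ is the pseudoinverse of $\Sigma$. The positive constants $c,C,h_0$ depend only on $m$, $N$ and the radius $\rho$ of the parameter set; $c$ and $C$ can change from line to line.

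\section{Summary of the main results}\label{S2}

The parameter set is $\cK=\{\theta:|\theta|\leq\rho\}$ with $\rho\geq1$, and the horizon is any $T\geq1$. The initial state $\bX(0)$ is independent of $W$ and has a Gaussian law $\mathcal N(z,\Sigma)$, the same for all $\theta$. Both $z$ and $\Sigma$ are arbitrary, and $\Sigma=0$ gives non-random initial conditions. A known invertible matrix in front of $\dot W$ can be removed by a linear change of $X$.

The data are
\begin{equation}\label{data}
Y=(Y_1,\dots,Y_n),\qquad Y_k=\ell_k(X)+\tau_k\varepsilon_k .
\end{equation}
Here $\ell_k$ are continuous linear functionals on $C^{N-1}([0,T];\R^m)$, the numbers $\tau_k\geq0$ are known, and $\varepsilon_k$ are independent standard normal variables, independent of $X$. We write $\Pb_\theta$ for the law of $(X,Y)$, and $\Pb_\theta(\cdot|Y)$ for the conditional law of the path $X$.

One number measures the quality of the data. Let $\cH$ be the space of $f\in\HN$ such that $\bff(0)$ is in the range of $\Sigma$ and $\ell_k(f)=0$ whenever $\tau_k=0$. On $\cH$, define
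\[
q(f,g)=\bff(0)^\top\Sigma^+\bg(0)+\sum_{\tau_k>0}\frac{\ell_k(f)\ell_k(g)}{\tau_k^2},
\qquad \|f\|_*^2=\|f^{(N)}\|^2+q(f,f).
\]
We say that the data have {\bf resolution} $h>0$ if
\begin{equation}\label{res}
\|\bff\|\leq h\,\|f\|_*\quad\text{for all } f\in\cH .
\end{equation}
Equivalently, when $\theta=0$ the conditional covariance operator of $\bX$ given $Y$ has norm at most $h^2$ in $L^2(0,T)$. The definition does not involve the true parameter.

The main example is a {\bf standard scheme} with mesh $\Delta$ and noise level $\tau$. For each coordinate $X_a$, the interval $[0,T]$ is partitioned into intervals of length at most $\Delta$. For each of these intervals $I$, the data contain $\int X_a\,d\pi_I+\tau_I\varepsilon_I$, where $\pi_I$ is a probability measure on the closure of $I$ and $\tau_I\leq\tau$. The partitions can differ between coordinates. The {\bf regular sample} is $Y=(X(k\Delta))_{1\leq k\leq n}$ with $T=n\Delta$. Table 1 follows from Proposition \ref{P-res} and Theorem \ref{T1}.

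\begin{table}[ht]
\caption{Upper bounds, up to constants, valid for all $T\geq1$}
\begin{tabular}{lcc}
Standard scheme & Resolution & Le Cam distance to the path\\ \hline
Exact values & $\Delta$ & $\Delta^{1/2}$\\
Exact local averages & $\Delta$ & $\Delta^{1/2}$\\
Either, with noise & $\Delta+(\tau^2\Delta)^{1/(2N)}$ & $\Delta^{1/2}+(\tau^2\Delta)^{1/(4N)}$
\end{tabular}
\end{table}

Next, fix the true value $\theta$, and write $\delta=\vt-\theta$ for a competing value $\vt$. By Girsanov's theorem, the log-likelihood ratio of the path is
\[
L(\vt)=\ln\frac{d\Pb_\vt}{d\Pb_\theta}=\langle\delta,S\rangle-\frac12\|\delta\|_\Psi^2,
\]
where
\[
S=\int_0^TdW\,\bX^\top,\qquad \Psi=\int_0^T\bX\bX^\top dt,\qquad \|\delta\|_\Psi^2=\mathrm{tr}(\delta\Psi\delta^\top)=\|\delta\bX\|^2 .
\]
The log-likelihood ratio of the data is $L^Y(\vt)=\ln\E_\theta[e^{L(\vt)}|Y]$. For point observations it is the quantity computed by the Kalman filter. Let $\wh$ and $\wt$ be maximizers over $\cK$ of $L$ and $L^Y$. The norm $\|\cdot\|_\Psi$ measures each direction in units of its own standard error, so it accounts for all the different rates at once.

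We answer three questions.
\begin{enumerate}
\item {\bf Sufficiency.} Can a path with almost the right law be simulated from $Y$ without knowing $\theta$? It can, as soon as $h$ is small.
\item {\bf Necessity.} Can the condition or the error bound be improved? For regular samples the condition is necessary, and for $d\geq2$ the bound is of the right order.
\item {\bf Likelihood inference.} Are $L^Y$ and $\wt$ close to $L$ and $\wh$? They are, with relative error of order $\sqrt h$.
\end{enumerate}

\section{Asymptotic properties of the sampled experiment and of the MLE}\label{S3}

Define the differential operators
\[
\cD_\theta f=f^{(N)}-\theta\bff,\qquad H_\theta=\cD_\theta^*\cD_\theta ,
\]
where $\cD_\theta^*$ is the formal adjoint. The operator $H_\theta$ has order $2N$ and leading coefficient $(-1)^NI$. In the ergodic case its symbol is proportional to the inverse of the spectral density.

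\begin{theorem}[Asymptotic sufficiency]\label{T1}
There are constants $h_0$ and $C$ with the following property. For every $T\geq1$, every initial law $\mathcal N(z,\Sigma)$, and all data \eqref{data} with resolution $h\leq h_0$, there is an estimator $\theta^*=\theta^*(Y)\in\cK$ such that
\begin{gather}
\sup_{\theta\in\cK}\E_\theta\,\KL\big(\Pb_\theta(\cdot|Y)\,\|\,\Pb_{\theta^*}(\cdot|Y)\big)\leq Ch,\label{main}\\
\sup_{\theta\in\cK}\E_\theta|H_{\theta^*}-H_\theta|^2\leq C/T.\label{mainH}
\end{gather}
In particular, if $X^*$ is drawn from $\Pb_{\theta^*}(\cdot|Y)$, then for every $\theta\in\cK$ the laws of $(X^*,Y)$ and $(X,Y)$ are within $C\sqrt h$ in total variation. The Le Cam distance between observing $Y$ and observing $X$ is at most $C\sqrt h$.
\end{theorem}

Every estimator, test or confidence set designed for the continuous record can therefore be applied to $X^*$, and its law changes by at most $C\sqrt h$. When $h\to0$, limit laws, local asymptotic minimax bounds for bounded losses, and power functions carry over unchanged. This includes sequences of parameters such as nearly unstable or colliding roots. For every prior on $\cK$, inequality \eqref{main} also bounds the conditional mutual information of $\theta$ and $X$ given $Y$ by $Ch$.

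The theorem does not say that $\theta^*$ is consistent. Different parameters can have the same operator $H_\theta$, and \eqref{mainH} concerns that operator only. This is why explosive eigenvalues with several eigenvectors cause no difficulty.

Following an idea of Le Cam \cite{LC}, measure the insufficiency of $Y$ by
\[
\iota=\inf_Q\sup_{\theta\in\cK}\E_\theta\,\KL\big(\Pb_\theta(\cdot|Y)\,\|\,Q(\cdot|Y)\big),
\]
where $Q$ runs over all Markov kernels from data to paths.

\begin{theorem}[Sharpness]\label{T2}
Let $\bX(0)=0$, and let $Y$ be the regular sample with $T=n\Delta\geq1$. Put $\kappa=1$ if $d\geq2$ and $\kappa=3$ if $d=1$. Then $\iota\geq c\min(\Delta,1)^\kappa$, and the Le Cam distance between $Y$ and $X$ is at least $c\min(\Delta,1)^{2\kappa}$.

Consequently, along any sequence of horizons $T\geq1$, the two experiments are asymptotically equivalent if and only if $\Delta\to0$. If $d\geq2$ and $\Delta$ is small, then $c\Delta\leq\iota\leq C\Delta$.
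\end{theorem}

The next theorem involves no simulation. It compares the two likelihoods on the whole parameter set, path by path.

\begin{theorem}[Likelihood ratio and MLE]\label{T3}
In the setting of Theorem \ref{T1}, for every $\theta\in\cK$ there are an event $\Omega_0$ with $\Pb_\theta(\Omega_0)\geq1-C/T$ and a random variable $\zeta\geq0$ with $\E_\theta\zeta^2\leq C$ such that, on $\Omega_0$, we have $\Psi\geq cTI$ and
\begin{gather}
|L^Y(\vt)-L(\vt)|\leq C\sqrt h\,\big(\zeta\|\vt-\theta\|_\Psi+\|\vt-\theta\|_\Psi^2\big)\quad\text{for all }\vt\in\cK,\label{lik}\\
\|\wt-\wh\|_\Psi\leq C\sqrt h\,\big(\zeta+\|\wh-\theta\|_\Psi\big).\label{mle}
\end{gather}
\end{theorem}

Suppose that $T\to\infty$ and $h\to0$, and that a normalization makes the score and the information of the path tight. By \eqref{lik}, the normalized log-likelihood ratio of the data has the same asymptotic structure as that of the path, whether normal, mixed normal, or a Brownian functional. For scalar equations the conclusion about the MLE holds at every parameter, and the noise intensity can be unknown.

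\begin{theorem}[CAR($N$)]\label{T4}
Let $m=1$. Fix $\theta$ in the interior of $\cK$, fix the initial law, and let $T\to\infty$. Then $\wh$ coincides with the unrestricted continuous-time MLE with probability tending to one, and $\|\wh-\theta\|_\Psi=O_P(1)$. Moreover:

{\sc (a)} For data with resolution $h=h_T\leq h_0$, we have $\|\wt-\wh\|_\Psi=O_P(\sqrt h)$.

{\sc (b)} Let the initial state be non-random, and let the noise in \eqref{model} be $\sigma\dot W$, where $\sigma$ is only known to lie in a compact subinterval of $(0,\infty)$. Let $(\check\theta,\check\sigma)$ be the joint MLE from the regular sample. If $\Delta\to0$, at any speed, then $\|\check\theta-\wh\|_\Psi\to0$ in probability.
\end{theorem}

For every vector $a$, we have $|(\wt-\wh)a|\leq\|\wt-\wh\|_\Psi(a^\top\Psi^{-1}a)^{1/2}$. Thus each linear functional of $\wt$ differs from the same functional of $\wh$ by $O_P(\sqrt h)$ standard errors. For $N=2$, the estimates of $\Psi$ and $\det\Psi$ in \cite[Section 5]{LL} show that these standard errors have the orders of the rates found there. So in all nine regimes the MLE from the values $X(k\Delta)$ has the limit laws of the continuous-time MLE when $\Delta\to0$. It attains the same rates even when $\Delta$ is small and fixed.

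\section{Preparation for the proofs}\label{S4}

The argument combines two facts. First, conditional laws given $Y$ depend on the parameter essentially through $H_\theta$, and the dependence is weak when $h$ is small. Second, given the states at integer times, estimating $H_\theta$ is a linear regression with a fixed design, however fast the path grows. The role of $H_\theta$ for bridges is known from the theory of reciprocal processes \cite{KFL}. Conditioning on a sublattice to obtain independence is in the spirit of Besag's coding method \cite{Bes}.

\begin{proposition}\label{P-res}
Let $r=\Delta+(\tau^2\Delta)^{1/(2N)}\leq1/(16N)$. A standard scheme with mesh $\Delta$ and noise level $\tau$ has resolution $Cr$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a coordinate of $f\in\cH$. In the closure of each interval $I$ of its partition there is a point $t_I$ with $\varphi(t_I)=\int\varphi\,d\pi_I$. Hence $\sum_I\varphi(t_I)^2\leq\tau^2q(f,f)$.

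Divide $[0,T]$ into windows of a common length $l\in[8Nr,16Nr]$, and divide each window $w$ into $2N$ equal cells. Each cell contains at least $l/(4N\Delta)$ whole intervals $I$. Let $s_w$ be the sum of $\varphi(t_I)^2$ over $I\subset w$. In every second cell, choose a point $t_I$ with $\varphi(t_I)^2\leq4N\Delta s_w/l$. This gives $N$ points at mutual distances at least $l/(2N)$. By Taylor's formula and Lagrange interpolation at these points,
\[
\int_w|\varphi^{(j)}|^2dt\leq Cl^{-2j}\Big(l^{2N}\int_w|\varphi^{(N)}|^2dt+\Delta s_w\Big),\qquad j<N.
\]
Sum over $w$, and use $\tau^2\Delta\leq l^{2N}$ and $l\leq1$.
\end{proof}

From now on $\theta\in\cK$ is the true value, and $\Pb$, $\E$, $A$, $\cD$ refer to $\theta$. For $|\vt|\leq\rho+1$ we put
\[
\delta=\vt-\theta,\qquad \eta=|H_\vt-H_\theta|\leq C|\delta| .
\]

{\sc Conditional laws.} Let $\cE_\vt(g,f)=\int_0^T\cD_\vt g\cdot\cD_\vt f\,dt$ and $\cB_\vt=\cE_\vt+q$. We use the standard description of Gaussian conditioning \cite{Bog,KW}. For every $y$ in the support of $Y$, which does not depend on $\vt$, the law $\Pb_\vt(\cdot|y)$ is Gaussian with Cameron--Martin space $(\cH,\cB_\vt)$. Its mean $\mu_\vt$ minimizes
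\[
\cE_\vt(g,g)+(\bg(0)-z)^\top\Sigma^+(\bg(0)-z)+\sum_{\tau_k>0}\tau_k^{-2}(\ell_k(g)-y_k)^2
\]
over $g\in\HN$ such that $\bg(0)-z$ is in the range of $\Sigma$ and $\ell_k(g)=y_k$ for $\tau_k=0$. Only the first term involves $\vt$. Write $\mu=\mu_\theta$. Subtracting the two Euler equations gives $\mu_\vt-\mu\in\cH$ and
\begin{equation}\label{euler}
\cB_\vt(\mu_\vt-\mu,f)=-(\cE_\vt-\cE_\theta)(\mu,f),\qquad f\in\cH .
\end{equation}
If $h_0\leq1$ is small enough, then \eqref{res} implies
\begin{equation}\label{equiv}
\tfrac12\|f\|_*^2\leq\cB_\vt(f,f)\leq2\|f\|_*^2,\qquad \|f\|_{\HN}\leq2\|f\|_* .
\end{equation}
Also $|\bff(t)|^2\leq\|\bff\|^2/T+2\|\bff\|\|\dot\bff\|\leq5h\|f\|_*^2$. Fix an orthonormal basis $(f_i)$ of $(\cH,\|\cdot\|_*)$. By Bessel's inequality,
\begin{equation}\label{trace}
\sum_i|\bff_i(t)|^2\leq Ch\quad(0\leq t\leq T),\qquad \sum_i\|\bff_i\|^2\leq ChT .
\end{equation}

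\begin{proposition}\label{P-parts}
There are matrices $R\in\R^{m\times d}$, $\alpha\in\R^{d\times m}$ and $G\in\R^{d\times d}$, depending continuously on $(\theta,\vt)$, such that for all $f,g\in\HN$
\begin{equation}\label{parts}
(\cE_\vt-\cE_\theta)(g,f)=\int_0^Tf^\top R\bg\,dt+\int_0^T\bff^\top\alpha\,\cD g\,dt+\big[\bff^\top G\bg\big]_0^T .
\end{equation}
They satisfy
\begin{equation}\label{RG}
|R|+|\alpha|\leq C\eta,\qquad |Rx|+|Gx|\leq C\sum_{i=0}^N|\delta A^ix|\quad(x\in\R^d).
\end{equation}
If $\cD g=0$, then $(H_\vt-H_\theta)g=R\bg$.
\end{proposition}

\begin{proof}
The left side of \eqref{parts} equals $-\int\cD g\cdot\delta\bff\,dt-\int\delta\bg\cdot\cD_\vt f\,dt$. The first term already has the required form. Since $\dot\bg=A\bg+B\cD g$, for $1\leq j\leq N$ and $M\in\R^{m\times d}$ we have
\[
\int_0^Tf^{(j)\top}M\bg\,dt=\big[f^{(j-1)\top}M\bg\big]_0^T-\int_0^Tf^{(j-1)\top}M(A\bg+B\cD g)\,dt .
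\]
Apply this repeatedly to the second term, until no derivative of $f$ multiplies $\bg$ under an integral. We obtain \eqref{parts}. The rows of $R$ and $G$ are linear combinations, with bounded coefficients, of the rows of $\delta A^i$, $i\leq N$. This gives the second bound in \eqref{RG}.

Now take $g$ smooth and $f$ compactly supported, and split $\alpha$ into $m\times m$ blocks $\alpha_j$. Then \eqref{parts} reads
\[
(H_\vt-H_\theta)g=R\bg+\sum_{j=0}^{N-1}(-1)^j\alpha_j(\cD g)^{(j)} .
\]
This proves the last claim. It is also a division with remainder by the monic operator $\cD$. Comparing coefficients from order $2N-1$ downwards gives $|R|+|\alpha|\leq C\eta$.
\end{proof}

{\sc Test functions.} Consider all real solutions $\psi$ of the scalar equations $\det H_\theta(d/dt)\,\psi=0$, $\theta\in\cK$. These equations have order $2d$, leading coefficient $\pm1$, and bounded coefficients. The pairs consisting of $\theta$ and initial data of norm one form a compact set. The solution depends continuously on the pair and never vanishes identically on $(0,1)$. A finite covering therefore gives a fixed function $\phi\in C_c^\infty((0,1);\R^p)$, with $p\leq C$, such that
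\begin{equation}\label{test}
\max_{i\leq N}\,\sup_{0\leq s\leq2}|\psi^{(i)}(s)|\leq C\,\Big|\int_0^1\psi\phi\,ds\Big| .
\end{equation}
If $H_\theta g=0$, then \eqref{test} applies to the coordinates of every constant-coefficient differential expression in $g$. In particular it applies to the coordinates of $Me^{As}x$.

Put
\[
\fn(t)=\sup\big\{|\bX(t+s)-e^{As}\bX(t)|:\ 0\leq s\leq\min(2,T-t)\big\}.
\]
This variable depends only on the increments of $W$ on $[t,t+2]$, and $\E\fn(t)^4\leq C$. Apply \eqref{test} to $s\mapsto\delta e^{As}\bX(t)$ and use \eqref{RG}. For $0\leq t\leq T-1$ and $0\leq s\leq\min(2,T-t)$, we get
\begin{equation}\label{local}
|R\bX(t+s)|+|G\bX(t+s)|\leq C\,\Big|\int_0^1\delta\bX(t+v)\phi(v)^\top dv\Big|+C|\delta|\fn(t).
\end{equation}

{\sc Bridges.} For $b\in\R^{2d}$, let $g_b$ be the solution of $H_\theta g=0$ with $(\bg(0),\bg(1))=b$. It exists and is unique: the solution space has dimension $2d$, and $b=0$ forces $\int_0^1|\cD g|^2ds=0$, hence $g=0$. By compactness of $\cK$, the norm $|b|$ is uniformly comparable to the norm of $(g_b(0),\dots,g_b^{(2N-1)}(0))$.

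Let $J=\lfloor T\rfloor$. For a path $x$ and $1\leq j\leq J$, put
\[
b_j(x)=(\boldsymbol{x}(j-1),\boldsymbol{x}(j)),\qquad e_j(\vt,x)=\int_0^1(H_\vt x)(j-1+s)\phi(s)^\top ds\in\R^{mp}.
\]
Derivatives of $x$ in such integrals are understood to be moved onto $\phi$. Write $b_j=b_j(X)$. By the Markov property and Gaussian conditioning, the bridges
\[
\beta_j(s)=X(j-1+s)-g_{b_j}(s),\qquad 0\leq s\leq1,
\]
are independent copies of a centered Gaussian process with bounded variance, and they are independent of $(b_1,\dots,b_J)$. Collect the integrals $\int_0^1\beta_j\phi^{(i)\top}ds$, $0\leq i\leq2N$, in a vector $\gamma_j$. Then
\begin{equation}\label{regr}
e_j(\vt,X)=Vb_j+M_\vt\gamma_j,\qquad Vb=\int_0^1\big((H_\vt-H_\theta)g_b\big)\phi^\top ds,
\end{equation}
where $M_\vt$ is a matrix with $|M_\vt|\leq C$.

All the noise that we need is measured by
\[
\nu^2=1+\frac1T\Big(\frac{\Xi}{h}+\sum_{j=1}^J\big(\fn(j-1)^2+|\gamma_j|^2\big)\Big),\qquad
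\Xi=\sum_i\Big|\int_0^T\bff_i\,dW^\top\Big|^2 .
\]

\begin{proposition}\label{P-V}
We have $c\eta\leq|V|\leq C\eta$ and
\[
\|R\bX\|^2\leq C\sum_{j=1}^J|Vb_j|^2+CT\eta^2\nu^2 .
\]
\end{proposition}

\begin{proof}
The bound $|V|\leq C\eta$ is clear. By \eqref{test},
\begin{equation}\label{Vb}
\sup_{0\leq s\leq2}|(H_\vt-H_\theta)g_b(s)|\leq C|Vb| .
\end{equation}
The operator $H_\vt-H_\theta$ has order at most $2N-1$. The derivatives of $g_b$ at $0$ up to that order can be any unit vector, with $|b|\leq C$. Taking $s=0$ gives $\eta\leq C|V|$.

Let $b_j'=(\bX(j-1),e^A\bX(j-1))$. Then $|b_j'-b_j|\leq\fn(j-1)$ and $\cD g_{b_j'}=0$. By Proposition \ref{P-parts},
\[
Re^{As}\bX(j-1)=(H_\vt-H_\theta)g_{b_j'}(s).
\]
Hence \eqref{Vb} and \eqref{RG} give $|R\bX(t)|\leq C|Vb_j|+C\eta\fn(j-1)$ for $t\in[j-1,j+1]\cap[0,T]$. These intervals cover $[0,T]$.
\end{proof}

\begin{proposition}\label{P-good}
We have $\E\nu^2\leq C$ and $\mathrm{Var}(\nu^2)\leq C/T$. For a suitable $c$, the event
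\[
\Omega_1=\Big\{\sum_{j=1}^Jb_jb_j^\top\geq cTI,\quad \Psi\geq cTI,\quad \nu^2\leq\E\nu^2+1\Big\}
\]
satisfies $\Pb(\Omega_1^c)\leq\E[\nu^2;\Omega_1^c]\leq C/T$.
\end{proposition}

\begin{proof}
The variable $\Xi$ is the squared norm of a centered Gaussian element of $\ell^2$. Its covariance has trace at most $ChT$ by \eqref{trace}, and norm at most $Ch^2$ by \eqref{res}. So $\E\Xi\leq ChT$ and $\mathrm{Var}\,\Xi\leq Ch^3T$. The variables $\gamma_j$ are independent, the variables $\fn(j-1)$ are $1$-dependent, and both have bounded fourth moments. The first two claims follow.

Let $J'=\lfloor T/3\rfloor$. For $1\leq i\leq J'$, let $y_i\in\R^k$ be either $b_{3i-1}$ or $\int_{3i-2}^{3i-1}\bX dt$. Given the states at times $0,3,\dots,3J'$, the vectors $y_i$ are independent and Gaussian, with a common covariance $\Gamma$. The maps $f\mapsto(\bff(1),\bff(2))$ and $f\mapsto\int_1^2\bff\,dt$ are onto when restricted to $C_c^\infty((0,3);\R^m)$. That space lies in the Cameron--Martin space of the bridge on $[0,3]$, with norms bounded uniformly in $\theta$. Hence $\Gamma\geq cI$.

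Project the columns of the $J'\times k$ matrix with rows $y_i^\top$ onto a subspace of dimension $J'-k$ orthogonal to their conditional means. This shows that $\sum_iy_iy_i^\top$ dominates a Wishart matrix with $J'-k$ degrees of freedom and scale $\Gamma$, whatever the means are. By Chebyshev's inequality, $\sum_iy_iy_i^\top\geq cTI$ outside an event of probability $C/T$; for bounded $T$ there is nothing to prove. The second choice of $y_i$ gives $\Psi\geq\sum_iy_iy_i^\top$, by the Cauchy--Schwarz inequality. Thus $\Pb(\Omega_1^c)\leq C/T$. Finally,
\[
\E[\nu^2;\Omega_1^c]\leq(\E\nu^2+1)\Pb(\Omega_1^c)+\mathrm{Var}(\nu^2)\leq C/T,
\]
because $(x-1)_+\leq x^2$.
\end{proof}

The last proposition quantifies the dependence of the conditional law on the parameter. Put $K(\vt)=\KL(\Pb_\theta(\cdot|Y)\,\|\,\Pb_\vt(\cdot|Y))$.

\begin{proposition}\label{P-key}
Given $Y$, there is a coupling of $X\sim\Pb_\theta(\cdot|Y)$ and $X+u\sim\Pb_\vt(\cdot|Y)$ with $u\in\cH$. Almost surely, for all $|\vt|\leq\rho+1$ simultaneously, it satisfies
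\begin{multline}\label{key}
K(\vt)+\E[\|u\|_*^2\,|Y]\\
\leq Ch\,\E\big[\|R\bX\|^2+|G\bX(0)|^2+|G\bX(T)|^2+T\eta^2\nu^2+|\delta|^2\,\big|\,Y\big].
\end{multline}
For every fixed value of $Y$, the left side is $O(|\delta|^2)$ as $\vt\to\theta$.
\end{proposition}

\begin{proof}
Write $F=\cE_\vt-\cE_\theta=\cB_\vt-\cB_\theta$. Use \eqref{parts}, apply Bessel's inequality in the index $k$, and then use \eqref{RG} and \eqref{trace}:
\begin{equation}\label{HS}
\begin{split}
\sum_{i,k}F(f_k,f_i)^2&\leq C(|R|^2+|\alpha|^2)\sum_i\|\bff_i\|^2+C|G|^2\sup_t\Big(\sum_i|\bff_i(t)|^2\Big)^2\\
&\leq C(hT\eta^2+h^2|\delta|^2).
\end{split}
\end{equation}
So $F$ is a Hilbert--Schmidt form. Choose a $\cB_\theta$-orthonormal basis $(v_i)$ that diagonalizes it, with eigenvalues $\lambda_i$. By \eqref{equiv}, we have $1/4\leq1+\lambda_i\leq4$, and $\sum\lambda_i^2$ obeys the bound \eqref{HS}. With independent standard normal variables $\xi_i$, set
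\[
X=\mu+\sum_i\xi_iv_i,\qquad X+u=\mu_\vt+\sum_i(1+\lambda_i)^{-1/2}\xi_iv_i .
\]
These have the required laws, and
\[
2K(\vt)=\cB_\vt(\mu_\vt-\mu,\mu_\vt-\mu)+\sum_i\big(\lambda_i-\ln(1+\lambda_i)\big).
\]
Hence the left side of \eqref{key} is at most $C\|\mu_\vt-\mu\|_*^2+C\sum\lambda_i^2$. By \eqref{euler}, \eqref{parts}, \eqref{res} and \eqref{trace},
\begin{multline*}
\|\mu_\vt-\mu\|_*^2\leq C\sum_iF(\mu,f_i)^2\\
\leq Ch^2\|R\bmu\|^2+C\eta^2\sum_i\Big|\int_0^T\bff_i(\cD\mu)^\top dt\Big|^2+Ch\big(|G\bmu(0)|^2+|G\bmu(T)|^2\big).
\end{multline*}
This proves the last claim. Now $\bmu=\E[\bX|Y]$ and $\E[W(t)|Y]=\int_0^t\cD\mu\,ds$, so that
\[
\int_0^T\bff_i(\cD\mu)^\top dt=\E\Big[\int_0^T\bff_i\,dW^\top\Big|\,Y\Big].
\]
Jensen's inequality and $\Xi\leq hT\nu^2$ give \eqref{key}. The random variables that we have conditioned do not depend on $\vt$, so neither does the exceptional null set.
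\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T4}}\label{S5}

{\bf Proof of Theorem \ref{T1}.}

{\sc Step 1. The estimator.} For a path $x$ and $t\in\{0,T-1\}$, put
\[
e_t^\circ(\vt,x)=\int_0^1(\cD_\vt x)(t+s)\phi(s)^\top ds .
\]
Define the test statistic $\cT=\cT_1+|e_0^\circ|^2+|e_{T-1}^\circ|^2$, where
\[
\cT_1(\vt,x)=\max_{U\in\R^{mp\times2d}}\Big\{\sum_{j=1}^J\Big(2\,e_j(\vt,x)\cdot Ub_j(x)-|Ub_j(x)|^2\Big)-|U|^2\Big\}.
\]
The term $\cT_1\geq0$ measures how well the residuals $e_j$ can be predicted from the end states $b_j$. The function $\cT$ does not involve the true parameter. It is jointly continuous and bounded by $C\|x\|^2$. Let
\[
\cT^Y(\vt)=\int\cT(\vt,x)\,\Pb_\vt(dx|Y).
\]
By the last claim of Proposition \ref{P-key}, $\cT^Y$ is continuous on $\cK$. Enumerate a countable dense subset of $\cK$, and let $\theta^*$ be its first element with $\cT^Y(\theta^*)\leq\min_\cK\cT^Y+1$. This is a measurable function of $Y$.

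{\sc Step 2. The statistic at the true value.} Regard a sequence indexed by $j$ as a matrix with $J$ rows. Let $\Pi$ be the orthogonal projection of $\R^J$ onto the span of the $2d$ columns of $b=(b_j)$, and put
\[
\chi^2=1+|\Pi\gamma|^2+\sum_{t\in\{0,T-1\}}\big(|e_t^\circ(\theta,X)|^2+\fn(t)^2\big).
\]
Since $\gamma$ is independent of $b$, we have $\E|\Pi\gamma|^2\leq2d\,\E|\gamma_1|^2$. Also $e_t^\circ(\theta,X)$ is a Wiener integral of $\phi$. Thus $\E\chi^2\leq C$.

For $\vt=\theta$ we have $V=0$ in \eqref{regr}. Therefore $\cT_1(\theta,X)\leq C|\Pi\gamma|^2$ and $\cT(\theta,X)\leq C\chi^2$. It follows that
\begin{equation}\label{Ttrue}
\E\,\cT^Y(\theta^*)\leq\E\,\cT^Y(\theta)+1=\E\,\cT(\theta,X)+1\leq C .
\end{equation}

{\sc Step 3. A pathwise inequality.} For $\vt\in\cK$, put
\[
Z_1^2=\sum_{j=1}^J|Vb_j|^2,\qquad Z^2=Z_1^2+|G\bX(0)|^2+|G\bX(T)|^2 .
\]
We claim that for every $u\in\cH$
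\begin{equation}\label{path}
Z^2\leq C\Big(\cT(\vt,X+u)+\chi^2+\|u\|_*^2+\sqrt T\,\eta\nu\,\|u\|_*\Big).
\end{equation}
By \eqref{equiv} and the Sobolev inequality on unit intervals,
\[
\sum_j\big(|b_j(u)|^2+|e_j(\vt,u)|^2\big)+|e_0^\circ(\vt,u)|^2+|e_{T-1}^\circ(\vt,u)|^2\leq C\|u\|_*^2 .
\]
Let $w_j=Vb_j+Vb_j(u)$, so that $\big||w|-Z_1\big|\leq C\|u\|_*$. By \eqref{regr},
\[
e_j(\vt,X+u)=w_j+M_\vt\gamma_j+r_j,\qquad |r|\leq C\|u\|_* .
\]
Choose $U=V$ in the definition of $\cT_1$:
\[
\cT_1(\vt,X+u)\geq|w|^2+2\sum_jM_\vt\gamma_j\cdot w_j-2|r||w|-|V|^2 .
\]
The columns of $(Vb_j)$ lie in the range of $\Pi$, and $|\gamma|\leq\sqrt T\nu$. Hence
\[
\Big|\sum_jM_\vt\gamma_j\cdot w_j\Big|\leq C\chi Z_1+C\sqrt T\,\nu\eta\,\|u\|_* .
\]
Since $|V|\leq C$, Young's inequality bounds $Z_1^2$ by the right side of \eqref{path}.

For the boundary terms, observe that
\[
\int_0^1\delta\bX(t+s)\phi(s)^\top ds=e_t^\circ(\theta,X)-e_t^\circ(\vt,X+u)+e_t^\circ(\vt,u).
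\]
Apply \eqref{local} with $(t,s)=(0,0)$ and $(t,s)=(T-1,1)$. This proves \eqref{path}.

{\sc Step 4. Closing the estimate.} Now let $\vt=\theta^*(Y)$. Then $\eta$, $V$, $R$ and $G$ are bounded functions of $Y$. In particular $\E Z^2<\infty$.

On $\Omega_1$ we have $T\eta^2\nu^2\leq CT|V|^2\leq CZ_1^2$, by Proposition \ref{P-V}. On $\Omega_1^c$ we use $\eta\leq C$ and Proposition \ref{P-good}. Together these give
\begin{equation}\label{eta}
\E[T\eta^2\nu^2]\leq C(\E Z^2+1).
\end{equation}
For each value of $Y$, let $u$ come from the coupling of Proposition \ref{P-key} with $\vt=\theta^*(Y)$. By \eqref{key}, Proposition \ref{P-V} and \eqref{eta},
\begin{equation}\label{Ku}
\E K(\theta^*)+\E\|u\|_*^2\leq Ch(\E Z^2+1).
\end{equation}
Given $Y$, the path $X+u$ has law $\Pb_{\theta^*}(\cdot|Y)$. So $\E[\cT(\theta^*,X+u)|Y]=\cT^Y(\theta^*)$. Take expectations in \eqref{path}, and use \eqref{Ttrue}, \eqref{eta}, \eqref{Ku} and the Cauchy--Schwarz inequality:
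\[
\E Z^2\leq C+C\sqrt h\,(\E Z^2+1).
\]
If $h_0$ is small enough, then $\E Z^2\leq C$. Now \eqref{Ku} gives \eqref{main}, and \eqref{eta} gives \eqref{mainH} because $\nu\geq1$.

The expectation in \eqref{main} is the divergence of the law of $(X,Y)$ from that of $(X^*,Y)$. Pinsker's inequality gives the bound in total variation. In the opposite direction, $Y$ can be simulated from $X$ exactly. \qed

\medskip
{\bf Proof of Theorem \ref{T2}.}
Refining the grid only strengthens the claim, so we may assume that $\Delta$ is small. Write $\fh^2(P,Q)=1-\int\sqrt{dP\,dQ}$ for the squared Hellinger distance. Below we construct $\theta,\vt\in\cK$ and a function $Y'$ of the path, which determines $Y$, such that
\begin{equation}\label{two}
\KL(\Pb_\theta\|\Pb_\vt)\leq\tfrac18,\qquad
\fh^2_{Y'}:=\fh^2\big(\Pb_\theta(\cdot|Y'),\Pb_\vt(\cdot|Y')\big)\geq c\min(1,\Lambda).
\end{equation}
Here $\Lambda$ is a function of $Y'$ which, under $\Pb_\theta$, is a non-negative quadratic form in centered Gaussian variables, with $\E\Lambda\geq c\Delta^\kappa$.

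We first deduce the theorem. We have $\E e^{-t\Lambda}\leq(1+2t\E\Lambda)^{-1/2}$. Taking $t=16/\E\Lambda$ gives $\Pb(\Lambda\leq\E\Lambda/16)\leq e/\sqrt{33}<1/2$. By Pinsker's inequality, $\Pb_\theta$ and $\Pb_\vt$ are within $1/4$ in total variation. Therefore
\begin{equation}\label{gap}
\int\fh^2_{Y'}\,d(\Pb_\theta\wedge\Pb_\vt)\geq c\Delta^\kappa,
\end{equation}
where the minimum is taken between the two laws of $Y'$.

By the chain rule, conditioning a kernel $Q$ on $Y'$ does not increase the expected divergence. Moreover $\fh^2(P,P')\leq\KL(P\|Q)+\KL(P'\|Q)$ for all $P,P',Q$. So the left side of \eqref{gap} is at most $2\iota$.

Let $\fh(X)$, $\fh(Y')$ and $\fh(Y)$ be the distances between the two laws of the indicated observation. Then
\[
\fh^2(X)-\fh^2(Y)\geq\fh^2(X)-\fh^2(Y')=\int\fh^2_{Y'}\sqrt{d\Pb_\theta\,d\Pb_\vt}\geq c\Delta^\kappa .
\]
If a kernel reproduces both laws of $X$ from $Y$ within $\epsilon$ in total variation, then $\fh(X)\leq\fh(Y)+2\sqrt\epsilon$. Hence $\epsilon\geq c\Delta^{2\kappa}$. The last two assertions of the theorem follow from these bounds, Theorem \ref{T1} and Proposition \ref{P-res}.

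It remains to construct the examples. Coordinates that are not mentioned have no drift.

{\sc I. The case $N\geq2$ or $d=1$.} Let $v=X_1^{(N-1)}$ solve $dv=av\,dt+dW_1$. Take $a=1/2$ for $\theta$, and $a'=a+\epsilon$ for $\vt$, where $\epsilon=e^{-T/2}/2$. Since $\E v(t)^2=e^t-1$, the first bound in \eqref{two} holds. By It\^o's formula,
\[
L(\vt)=\frac\epsilon2\big(v(T)^2-T\big)-\frac{\epsilon(a+a')}2\int_0^Tv^2dt .
\]
Let $f$ vanish except in its first coordinate on $[T-\Delta,T]$, where
\[
f_1(T-\Delta+\Delta s)=\Delta^{N-1/2}s^N(1-s),\qquad 0\leq s\leq1 .
\]
Then $f\in\cH$, and $\cE_\theta(f,f)$ and $\cE_\vt(f,f)$ lie between two positive constants. Under $\Pb_\theta$, write $X=Y'+\xi f$, where $\xi=\int\cD f\cdot dW/\cE_\theta(f,f)$ is independent of the path $Y'$. Let $g=f_1^{(N-1)}$, and let $v^\perp=v-\xi g$. Given $Y'$, the two laws of $\xi$ are $\mathcal N(0,1/\cE_\theta(f,f))$ and $\mathcal N(\beta/\cE_\vt(f,f),1/\cE_\vt(f,f))$, where
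\[
\beta=\epsilon\Big(v^\perp(T)g(T)-(a+a')\int_{T-\Delta}^Tv^\perp g\,dt\Big).
\]
So \eqref{two} holds with $\Lambda=\beta^2$. Conditioning on the past at time $T-\Delta$ gives
\[
\E\Lambda\geq\epsilon^2\,\E v(T-\Delta)^2\Big(e^{a\Delta}g(T)-(a+a')\int_0^\Delta e^{as}g(T-\Delta+s)\,ds\Big)^2 .
\]
The factor in front of the bracket is at least $c$. If $N\geq2$, then $g(T)=\frac12N!\,(1-N)\sqrt\Delta$ and the integral is $O(\Delta^{3/2})$, so $\E\Lambda\geq c\Delta$. If $N=1$, then $g(T)=0$ and the integral is at least $\Delta^{3/2}/6$, so $\E\Lambda\geq c\Delta^3$.

{\sc II. The case $N=1$, $m\geq2$.} Let $dX_1=-\frac12X_1dt+dW_1$ and $dX_2=\epsilon X_1dt+dW_2$. Take $\epsilon=0$ for $\theta$, and $\epsilon=1/(2\sqrt T)$ for $\vt$. Since $\E X_1(t)^2\leq1$, the first bound in \eqref{two} holds. Let $Y'$ consist of the sample of $X_2$ and the full paths of the other coordinates. The two conditional laws are Brownian bridges that differ by a shift, and $\fh^2_{Y'}=1-e^{-\Lambda/8}$, where
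\[
\Lambda=\frac1{4T}\sum_{k=1}^n\frac1{2\Delta}\iint_{[(k-1)\Delta,k\Delta]^2}\big(X_1(t)-X_1(s)\big)^2ds\,dt .
\]
Since $\E(X_1(t)-X_1(s))^2\geq c|t-s|$ for $|t-s|\leq1$, we get $\E\Lambda\geq c\Delta$. \qed

\medskip
{\bf Proof of Theorem \ref{T3}.}
Let $\bar S=\E[S|Y]$, $\bar\Psi=\E[\Psi|Y]$, and
\[
\bar L(\vt)=\E[L(\vt)|Y]=\langle\delta,\bar S\rangle-\tfrac12\|\delta\|_{\bar\Psi}^2 .
\]
Bayes' formula gives the identity $L^Y(\vt)-\bar L(\vt)=K(\vt)$, familiar from the EM algorithm \cite{DLR}. We compare $L^Y$ with $\bar L$, and then $\bar L$ with $L$.

Let $\Omega_2$ be the event that $\Pb(\Omega_1|Y)\geq1/2$ and $\E[\nu^2|Y]\leq\E\nu^2+1$. By Proposition \ref{P-good}, $\Pb(\Omega_2^c)\leq C/T$. On $\Omega_2$ we have $\bar\Psi\geq cTI$. Using \eqref{local} for $t=0,\dots,J-1$, we find
\[
\|R\bX\|^2+|G\bX(0)|^2+|G\bX(T)|^2\leq C\|\delta\|_\Psi^2+CT|\delta|^2\nu^2 .
\]
So by \eqref{key}, and by continuity in $\vt$, on $\Omega_2$
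\begin{equation}\label{Kquad}
0\leq L^Y(\vt)-\bar L(\vt)\leq Ch\|\delta\|_{\bar\Psi}^2\qquad\text{for all }|\vt|\leq\rho+1 .
\end{equation}

Fix $\delta$, and let $U_t=(L-\bar L)(\theta+t\delta)$. Then $U_t/t\to\langle\delta,S-\bar S\rangle$ as $t\to0$, and
\[
\E[e^{U_t}-1-U_t\,|Y]=e^{K(\theta+t\delta)}-1 .
\]
The integrand is non-negative. Fatou's lemma and \eqref{Kquad} give, on $\Omega_2$,
\[
\E[\langle\delta,S-\bar S\rangle^2\,|Y]\leq Ch\|\delta\|_{\bar\Psi}^2 .
\]
Both sides are quadratic forms, so this holds for all $\delta$ at once. Summing over a basis orthonormal for $\|\cdot\|_{\bar\Psi}$ shows that
\[
\zeta=\mathbf 1_{\Omega_2}\,h^{-1/2}\sup_{\delta\neq0}\frac{|\langle\delta,S-\bar S\rangle|}{\|\delta\|_{\bar\Psi}}
\]
satisfies $\E\zeta^2\leq C$.

The Gaussian process $\bX-\bmu$ is independent of $Y$. Its covariance in $L^2(0,T)$ has trace at most $ChT$ and norm at most $Ch^2$. Hence the event $\Omega_3=\{\|\bX-\bmu\|^2\leq ChT\}$ has probability at least $1-C/T$. Put $\Omega_0=\Omega_1\cap\Omega_2\cap\Omega_3$. On $\Omega_0$, both $\|\delta\|_\Psi$ and $\|\delta\|_{\bar\Psi}$ differ from $\|\delta\bmu\|$ by at most $C\sqrt{hT}|\delta|\leq C\sqrt h\|\delta\|_\Psi$. Therefore
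\begin{equation}\label{PsiPsi}
\big|\|\delta\|_{\bar\Psi}^2-\|\delta\|_\Psi^2\big|\leq C\sqrt h\,\|\delta\|_\Psi^2 .
\end{equation}
Together with \eqref{Kquad} and the definition of $\zeta$, this proves \eqref{lik}.

Let $\bar\theta$ maximize $\bar L$ over the convex set $\cK$, and put $x=\wh-\theta$, $y=\bar\theta-\theta$. Adding the first-order conditions for $\wh$ and $\bar\theta$ gives
\[
\|x-y\|_{\bar\Psi}^2\leq\langle x-y,S-\bar S\rangle+\mathrm{tr}\big(x(\bar\Psi-\Psi)(x-y)^\top\big).
\]
By \eqref{PsiPsi}, we obtain $\|\wh-\bar\theta\|_\Psi\leq C\sqrt h(\zeta+\|\wh-\theta\|_\Psi)$. Next, $L^Y(\wt)\geq L^Y(\bar\theta)\geq\bar L(\bar\theta)$. So, by \eqref{Kquad},
\[
\tfrac12\|\wt-\bar\theta\|_{\bar\Psi}^2\leq\bar L(\bar\theta)-\bar L(\wt)\leq L^Y(\wt)-\bar L(\wt)\leq Ch\|\wt-\theta\|_{\bar\Psi}^2 .
\]
For small $h_0$, the triangle inequality now gives \eqref{mle}. \qed

\medskip
{\bf Proof of Theorem \ref{T4}.}
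We first show that $S\Psi^{-1}S^\top=O_P(1)$. The argument is the classical separation of modes \cite{LW,CW}. It suffices to find non-random invertible complex matrices $D_T$ such that $\E\,\mathrm{tr}(D_T\Psi D_T^*)$ is bounded and $(D_T\Psi D_T^*)^{-1}$ is tight. Indeed, $\E|D_TS^\top|^2=\E\,\mathrm{tr}(D_T\Psi D_T^*)$.

Since $m=1$, the vector $B$ is cyclic for $A$. A change of basis splits $\bX$ into a stable part $U_-$, an explosive part $U_+$ with drift matrix $A_+$, and one chain
\[
dU_{\omega,1}=i\omega U_{\omega,1}dt+dW,\qquad \dot U_{\omega,k}=i\omega U_{\omega,k}+U_{\omega,k-1}
\]
for each eigenvalue $i\omega$ on the imaginary axis. Let $D_T\bX$ consist of $T^{-1/2}U_-$, $e^{-A_+T}U_+$ and $T^{-k}U_{\omega,k}$. The expected squared norms of these functions in $L^2(0,T)$ are bounded, and $D_T\Psi D_T^*$ is their Gram matrix.

The stable block converges to the stationary covariance, which is positive definite by controllability.

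Next, $e^{-A_+t}U_+(t)$ converges to a Gaussian vector $\xi$ that has a density. The explosive block converges to $\int_0^\infty e^{-A_+t}\xi\xi^\top e^{-A_+^\top t}dt$. This matrix is singular only when $\xi$ is not cyclic for $A_+$. The non-cyclic vectors are the zeros of a non-zero polynomial, so this has probability zero.

Finally, $T^{1/2-k}e^{-i\omega Ts}U_{\omega,k}(Ts)$ converges in law in $C[0,1]$, jointly in $k$, to the $(k-1)$-fold integral of a real or complex Brownian motion. A Brownian path and its iterated integrals are linearly independent, because the path is nowhere differentiable. So each block indexed by $\omega$ has an almost surely positive definite limit.

The off-diagonal blocks tend to zero in probability. For two different frequencies, this is the Riemann--Lebesgue lemma, applied uniformly on compact subsets of $C[0,1]$. For $U_-$ against a chain, note that $\int_0^1U_-(Ts)e^{-i\omega Ts}g(s)ds\to0$ in mean square for continuous $g$, because the covariance of $U_-$ decays exponentially. The convergence in probability is uniform on compact sets of $g$, since $\int_0^1|U_-(Ts)|^2ds=O_P(1)$. For $U_+$ against the rest, note that the normalized explosive part has negligible norm on $[0,T-\sqrt T]$, while the other parts have negligible norm on $[T-\sqrt T,T]$.

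Thus $S\Psi^{-1}S^\top=O_P(1)$. The unrestricted MLE is $\theta+S\Psi^{-1}$, and $\Psi\geq cTI$ with probability tending to one. So this estimator is consistent, and it equals $\wh$ with probability tending to one. The first two claims follow, and {\sc (a)} follows from \eqref{mle}.

To prove {\sc (b)}, divide the path by the true $\sigma$, so that $\sigma=1$. Let $\Gamma_\vt$ be the covariance matrix of $Y$ under $\Pb_\vt$, and put
\[
Q_\vt=(Y-\E_\vt Y)^\top\Gamma_\vt^{-1}(Y-\E_\vt Y),\qquad \lambda(\vt)=\tfrac12\ln\frac{\det\Gamma_\theta}{\det\Gamma_\vt}.
\]
Up to a constant, the log-likelihood of $(\vt,\sigma)$ is $-n\ln\sigma+\lambda(\vt)-Q_\vt/(2\sigma^2)$. Also $L^Y(\vt)=\lambda(\vt)-\frac12(Q_\vt-Q_\theta)$.

We claim that $|\lambda(\vt)|\leq CT|\delta|$. Since $\lambda$ does not depend on $z$, take $z=0$; then $\lambda$ is the value of $L^Y$ at $Y=0$. Non-negativity of the two conditional divergences gives
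\[
\E_\theta[L(\vt)|Y=y]\leq L^Y(\vt)\leq\E_\vt[L(\vt)|Y=y].
\]
This holds for every $y$, because all three terms are polynomials in $y$. For $m=1$, integration by parts removes the stochastic integral from $L$ and gives
\[
|L(\vt)|\leq C|\delta|\big(T+|\bX(T)|^2+\|\bX\|^2\big).
\]
At $y=0$ both conditional laws are centered, with variances bounded by \eqref{trace}. The claim follows. In particular, $|\lambda(\vt)|\leq C\sqrt T\|\delta\|_\Psi$ on $\Omega_0$.

Put $\epsilon=\check\sigma^2-1$, which is bounded, and $x=\|\check\theta-\theta\|_\Psi$. The estimator $\check\theta$ maximizes $L^Y+\epsilon\lambda$, and this function vanishes at $\theta$. By \eqref{lik} and the first part of the proof, for small $\Delta$ and with probability tending to one,
\[
\big|L^Y(\check\theta)+\tfrac12x^2\big|\leq O_P(1)\,x+\tfrac14x^2 .
\]
Hence $x\leq O_P(1)+C\sqrt T|\epsilon|$. On the other hand, $\check\sigma^2$ is the admissible value closest to $Q_{\check\theta}/n$, and $Q_\theta$ is chi-square with $n=T/\Delta$ degrees of freedom. Therefore
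\[
|\epsilon|\leq\Big|\frac{Q_\theta}n-1\Big|+\frac2n\big(|\lambda(\check\theta)|+|L^Y(\check\theta)|\big)\leq O_P(n^{-1/2})+O(\Delta)|\epsilon| .
\]
It follows that $\sqrt T|\epsilon|=O_P(\sqrt\Delta)$ and $x=O_P(1)$. So $L^Y+\epsilon\lambda-L$ is $O_P(\sqrt\Delta)$ at both $\check\theta$ and $\wh$, and
\[
\tfrac12\|\check\theta-\wh\|_\Psi^2\leq L(\wh)-L(\check\theta)=O_P(\sqrt\Delta). \qed
\]

\section{Summary and Discussion}\label{S6}

The continuous-time theory of \eqref{model} splits into many regimes, but the effect of sampling is the same in all of them. It is controlled by the resolution of the data alone. Neither the horizon nor the size of the path enters, because the part of the path that the data leave undetermined stays small even when the path is enormous. The estimator $\theta^*$ is a tool for the proof; Theorems \ref{T3} and \ref{T4} show that the ordinary exact MLE can be used in practice.

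A change of time scale shows how the bound depends on the size of the parameter. On the set $|\theta_j|\leq r^{N-j}$, $0\leq j<N$, exact sampling gives \eqref{main} with $C(m,N)\,r\Delta$ on the right, provided that $rT\geq1$ and $r\Delta$ is small. What matters is the number of observations per characteristic time of the equation.

Several questions remain. The dependence of the constants on $m$ and $N$ is not explicit. For $d\geq2$ we have the exact order of $\iota$, but the Le Cam distance is only placed between $c\Delta^2$ and $C\Delta^{1/2}$. For fixed small $\Delta$ we obtain the rates of the MLE and not its limit laws, and for large $\Delta$ aliasing has to be taken into account. An unknown noise intensity is treated only for $m=1$. In that setting no analogue of Theorem \ref{T1} can hold, since the continuous record determines the intensity exactly.

\end{document}
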